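# Six-point functions and interior collisions in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two signals thrown into an eternal AdS black hole from opposite boundaries collide behind the horizon. Haehl, Streicher and Zhao showed that an out-of-time-order six-point function registers this event. They found its eikonal form in AdS$_2$ and its geodesic approximation for uniform shells in AdS$_3$. We compute the eikonal six-point function for static non-extremal black holes in any dimension, for signals of arbitrary transverse profile and without a geodesic approximation. *(i)* At late times it reduces to a Mellin–Barnes integral, whose weak-collision expansion contains a logarithm that is absent in AdS$_2$. *(ii)* It equals the composition of two four-point functions with the inverse two-point function. *(iii)* The approximate factorization into a product of four-point functions, which holds in AdS$_2$, fails in Schwarzschild–AdS. There an arbitrarily small anisotropy of the signals halves the decay exponent of strong collisions.

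## 1 Introduction

The thermofield double state of two decoupled CFTs is dual to a black hole whose interior can be entered from either side [4]. Signals created in the two theories can therefore meet, although nothing in the Hamiltonian couples them [5]. Haehl, Streicher and Zhao [1], building on [2, 3], detect the meeting with a left-right correlator in the state containing both signals.

Their resummation uses the fact that a shock wave in AdS$_2$ acts on the probe as an isometry. This is false in higher dimensions, and the geometry produced by a collision of localized shocks is in general unknown [8]. We show that the correlator can be computed without either ingredient.

### 1.1 Overview and summary of results

For heavy signals sent at times $t_{1,2}$ and a late probe of dimension $\Delta$, the normalized six-point function of [1] is

$$\mathcal F_6=(1+\xi)^{-2\Delta},\qquad \xi\propto G_N^2\,e^{-t_1-t_2}. \tag{1.1}$$

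For probes at time zero, [1] found $\mathcal F_6=\mathcal F_4\,\mathcal F_4\,\mathcal F_{6,\rm conn}$, where the last factor stays of order one and tends to $2^{-2\Delta}$. This matches a circuit model in which the two perturbations spread independently. The generality of this structure was left open. Our results are as follows.

- **(a) The general correlator.** Equation (2.6) gives the eikonal six-point function for all probe times and all signal profiles. It covers AdS$_2$, BTZ, Schwarzschild–AdS and Reissner–Nordström–AdS black holes. The eikonal integral of [1] is its two-dimensional case.
- **(b) Diagnosing the collision.** Equation (2.9) replaces (1.1). Its onset is of order $\xi\log\xi$ unless a coefficient vanishes, as it does in AdS$_2$. For uniform shells, this one function determines the whole quasinormal spectrum of the probed harmonic.
- **(c) Factorization.** The general law is the composition formula (3.1). It explains the value $2^{-2\Delta}$. We also show that $\mathcal F_{6,\rm conn}$ need not have a limit, and that it is unbounded for anisotropic signals in Schwarzschild–AdS.

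As in [1], the physical input is the elastic eikonal approximation. We make no further approximation.

### 1.2 Eikonal correlators beyond two dimensions

We use the shock waves of [6] and the eikonal method of Shenker and Stanford [7], who also related the decay of four-point functions to quasinormal modes. The Jost function description of thermal correlators goes back to [12].

The closest higher-dimensional results involve one uniform shift of a horizon. Horowitz, Leung, Queimada and Zhao [9] found the exact probe correlator across a single spherical shock. Cui and Liu [11], following [10], expressed correlators with one half-sided modular translation through the Jost function, and computed the commutator of the two translation generators. Our $1/D_k$ is their spectral amplitude up to normalization.

Localized collisions were studied through circuits and geometric estimates in [8]. Related work includes the algebra of correlators with two groups of operators a scrambling time apart [13], the six-point Virasoro identity block [14], and interior imaging with four-point functions [15].

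As far as we know, the correlator with two finite shocks of arbitrary profile is new, as are the consequences (b) and (c).

**Outline.** Sections 2 and 3 state the results, and section 4 derives them. Section 5 lists open questions. The appendices contain estimates for the radial equation and the solvable examples.

## 2 Diagnosing collisions in a general black hole

### 2.1 Setup and general properties

Let $W_1(t_1)$ act on the left and $W_2(t_2)$ on the right. Both boundary times increase to the future, and $\beta=2\pi$. In the thermofield double state define

$$G_6(a,b)=\frac{\langle W_1^\dagger W_2^\dagger\,\mathcal O_j^L(a)\,\mathcal O_j^R(b)\,W_2W_1\rangle}{\langle W_1^\dagger W_1\rangle\langle W_2^\dagger W_2\rangle}. \tag{2.1}$$

Keeping only signal $i$ defines $G_4^{(i)}(a,b)$, and keeping neither defines $G_2(a+b)$. The quantities of [1] are $\mathcal F_6=G_6/G_2$ and $\mathcal F_{6,\rm conn}=G_6G_2/(G_4^{(1)}G_4^{(2)})$.

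**The black hole and the probe.** The metric is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Sigma_{d-1}^2 ,$$

with $f$ analytic for $r\ge r_h$ and $f'(r_h)=2$. The horizon $\Sigma$ is compact, and is a point for $d=1$. Integrals over $\Sigma$ are normalized to unit volume. Its real orthonormal harmonics $Y_k$ have Laplace eigenvalues $\lambda_k\geq 0$, with $Y_0=1$.

The probe $\mathcal O_j$ is the $Y_j$ component of the operator dual to a free scalar $\phi$ of mass $m$. With $z=\int_r^\infty dr/f$ and $\phi=r^{(1-d)/2}e^{-st}Y_k\,\psi(z)$, the wave equation is

$$(H_k+s^2)\psi=0,\qquad H_k=-\partial_z^2+V_k,\qquad V_k=f\Big(m^2+\frac{\lambda_k}{r^2}\Big)+r^{\frac{1-d}2}\partial_z^2r^{\frac{d-1}2}. \tag{2.2}$$

We assume the usual AdS asymptotics: $V_k-(\mu^2-\frac14)/z^2$ is bounded as $z\to0$, with $\mu=\Delta-d/2>0$.

**Quasinormal data.** Let $u_k\simeq z^{\mu+1/2}$ be the normalizable solution. Let $\psi_k(s,z)\simeq e^{sz}$, as $z\to\infty$, be the ingoing one. Define

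$$J_k(s)=\psi_k\partial_zu_k-u_k\partial_z\psi_k,\qquad D_k(s)=\frac{J_k(s)}{\Gamma(1-s)},\qquad \mathcal R_k(s)=\frac{D_k(s)}{D_k(-s)}. \tag{2.3}$$

The function $D_k$ is entire. Its zeros $\nu$ are the quasinormal modes, with time dependence $e^{-\nu t}$. We write $\gamma_k$ for their smallest real part and call the modes attaining it the *slowest*.

We assume stability, meaning that $D_k\neq0$ for $\operatorname{Re}s\le0$. This is automatic for $m^2\ge0$ (appendix A). Residue formulas are written for simple zeros.

Finally, set

$$\Phi_k(y)=\int\frac{ds}{2\pi i}\,\frac{y^s}{D_k(s)} . \tag{2.4}$$

All $s$ integrals run up the imaginary axis unless we say otherwise.

**The signals.** We take $G_N\to0$ with $a$, $b$ and $\alpha_i=G_Ne^{-t_i}$ fixed. Every other limit is taken afterwards.

In the eikonal approximation [7], signal $i$ acts on the probe as a shock with null shift $h_i(x)=\alpha_i\eta_i(x)>0$, where $x\in\Sigma$. A quantum of null momentum $pe^{-t_i}$ at $x'$ contributes $p\,g(x,x')$ to $\eta_i$, with $g$ the shock Green's function of [6]. The profiles are averaged independently against the squared wavefunctions of the two signals. We denote this average by $\mathbb E$. Classical signals have fixed profiles, and uniform shells have constant ones.

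### 2.2 Result for general insertion times

Write $[F]_k=\int_\Sigma Y_jFY_k$ and define

$$M_k(s;t|h)=\int_0^\infty\frac{dy}{y}\,y^{-s}\,\Phi_j(ye^{-t})\,[e^{-yh}]_k . \tag{2.5}$$

Our main result is

$$\boxed{\;G_6(a,b)=\mathbb E\sum_k\int\frac{ds}{2\pi i}\;M_k(s;a|h_1)\;\mathcal R_k(s)\;M_k(s;b|h_2)\;} \tag{2.6}$$

The sum and integral converge absolutely for any positive profiles. The label $k$ is the harmonic that the probe carries between the two shocks.

Only the exterior wave equation enters (2.6). The post-collision region drops out, and so do the singularity and any inner horizon.

### 2.3 Result for the late time six-point function

Take fixed smooth positive profiles. Let $\nu_n$ be the zeros of $D_j$ and set $c_n=-1/D_j'(\nu_n)$. Choose $\gamma>\gamma_j$ different from every $\operatorname{Re}\nu_n$. Then for $a,b\to\infty$,

$$G_6=\sum_{\operatorname{Re}\nu_m,\operatorname{Re}\nu_n<\gamma}c_mc_n\,A_{mn}\,e^{-\nu_ma-\nu_nb}+O\big(e^{-\gamma a-\gamma_jb}+e^{-\gamma_ja-\gamma b}\big), \tag{2.7}$$

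$$A_{mn}=\sum_k\int\frac{ds}{2\pi i}\,\Gamma(\nu_m-s)\Gamma(\nu_n-s)\,\mathcal R_k(s)\,[h_1^{s-\nu_m}]_k\,[h_2^{s-\nu_n}]_k . \tag{2.8}$$

This expansion may be averaged over profiles whenever $\mathbb E(\min h_i)^{-\gamma}$ is finite.

When the slowest modes oscillate, $G_2$ passes through zero and $\mathcal F_6$ is a poor diagnostic. We therefore define $\mathcal F^{(\nu)}$ as the ratio of the coefficients of $e^{-\nu(a+b)}$ in $G_6$ and $G_2$. If there is a single slowest mode $\nu$, this is the late time limit of $\mathcal F_6$. It depends on the signal times only through $\xi=\alpha_1\alpha_2$:

$$\boxed{\;\mathcal F^{(\nu)}(\xi)=N_\nu\int\frac{ds}{2\pi i}\;\xi^{s-\nu}\,\Gamma(\nu-s)^2\,B(s)\;} \tag{2.9}$$

where

$$N_\nu=-\frac{D_j(-\nu)}{D_j'(\nu)},\qquad B(s)=\sum_k\mathcal R_k(s)\,[\eta_1^{s-\nu}]_k\,[\eta_2^{s-\nu}]_k .$$

**Weak collisions.** For any $\epsilon>0$, as $\xi\to0$,

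$$\mathcal F^{(\nu)}=1-N_\nu\,\xi\,\Big[B(\nu+1)\big(\log\xi+2\gamma_{\rm E}-2\big)+B'(\nu+1)\Big]+O(\xi^{2-\epsilon}), \tag{2.10}$$

where $\gamma_{\rm E}$ is Euler's constant. The diagnostic thus tends to one for charged and neutral black holes alike. The logarithm does not conflict with perturbation theory in $G_N$, because $a,b\to\infty$ was taken before $\xi\to0$.

**Uniform shells.** Absorb the constants $\eta_i$ into $\alpha_i$, so that $\xi=h_1h_2$ and $B=\mathcal R_j$. The logarithm is then absent exactly when $\nu+1$ is also a quasinormal mode.

Inverting (2.9) gives

$$\int_0^\infty\frac{d\xi}{\xi}\,\xi^{\nu-s}\mathcal F^{(\nu)}(\xi)=N_\nu\,\Gamma(\nu-s)^2\,\frac{D_j(s)}{D_j(-s)}. \tag{2.11}$$

By stability, the poles of the right side in the left half-plane are exactly the points $-\nu_n$. One collision curve therefore determines all the $\nu_n$. In particular, the form $(1+\xi)^{-2\nu}$ requires the spectrum to be $\nu,\nu+1,\nu+2,\dots$.

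### 2.4 Two- and three-dimensional gravity

**JT gravity.** Up to normalization, $D(s)=1/\Gamma(\Delta-s)$ and $\Phi=y^\Delta e^{-y}$. Hence $M=e^{-\Delta t}\Gamma(\Delta-s)(e^{-t}+h)^{s-\Delta}$. The identity

$$\int\frac{ds}{2\pi i}\Gamma(\Delta-s)\Gamma(\Delta+s)X^{s-\Delta}=\Gamma(2\Delta)(1+X)^{-2\Delta}$$

turns (2.6) into

$$\mathcal F_6=\mathbb E\left[\frac{1+e^{-a-b}}{1+(e^{-a}+h_1)(e^{-b}+h_2)}\right]^{2\Delta}. \tag{2.12}$$

For signals of dimension $\Delta_i$ and regulator $\delta_i$, one has $h_i=G_NP_ie^{-t_i}/(8\sin\delta_i)$, with $P_i$ distributed as $P^{2\Delta_i-1}e^{-P}dP$. Equation (2.12) is then precisely the eikonal integral in appendix A.1 of [1].

**AdS$_3$ gravity.** At wave number $k$ the BTZ modes are $\Delta\pm ik+2n$. Since $\nu+1$ is never a mode, uniform shells always produce the logarithm for $k\ne0$.

At $k=0$ the zeros are double. For uniform shells, appendix B gives, as $a,b\to\infty$,

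$$\mathcal F_6=\frac{ab}{a+b}\;\frac{2\,\Gamma(\Delta+\frac12)^4}{\pi\,\Gamma(\Delta)^2\,\Gamma(2\Delta+1)}\;\xi\;{}_2F_1\!\left(\Delta+\tfrac12,\Delta+\tfrac12;2\Delta+1;1-\xi^2\right)+O(1). \tag{2.13}$$

At large $\Delta$ the first term has the exponential behavior $(1+\xi)^{-2\Delta}$ found from geodesics in [1]. Its prefactor grows with the probe times, which the geodesic approximation misses.

## 3 Factorization and strong collisions

### 3.1 The exact composition law

In $G_4^{(1)}$, replace the probe on the unperturbed side by $\mathcal O_k^R(t)$, and write the result as $\int\frac{ds}{2\pi i}e^{-st}\tilde G_4^{(1)}(a;s,k)$. Define $\tilde G_4^{(2)}(b;s,k)$ in the same way, and let $\tilde G_2(s,k)$ be the transform of the two-point function of $\mathcal O_k$. Then

$$\boxed{\;G_6(a,b)=\sum_k\int\frac{ds}{2\pi i}\;\frac{\tilde G_4^{(1)}(a;s,k)\;\tilde G_4^{(2)}(b;s,k)}{\tilde G_2(s,k)}\;} \tag{3.1}$$

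This holds for light as well as heavy signals. In the eikonal limit, the connected six-point factor therefore contains no information beyond two- and four-point functions. The right side reduces to a product when one intermediate mode dominates.

### 3.2 Uniform shells

Send $h_1,h_2\to\infty$ at fixed $a,b$.

Suppose first that there is a single slowest mode $\nu$, necessarily real, so that $G_2(t)\simeq g_\nu e^{-\nu t}$ at late times. Then

$$\mathcal F_{6,\rm conn}\longrightarrow\frac{G_2(a+b)}{g_\nu\,e^{\nu(a+b)}}. \tag{3.2}$$

In AdS$_2$, $G_2\propto(2\cosh\frac t2)^{-2\Delta}$, and (3.2) equals $2^{-2\Delta}$ at $a=b=0$. The floor found in [1] is thus the ratio of the two-point function to the amplitude of its slowest mode.

Suppose instead that the slowest modes are a complex pair $\nu,\bar\nu$, as in BTZ with $k\neq0$. Put

$$c=-1/D_j'(\nu),\qquad w_i=\bar c\,\Gamma(2\gamma_j)+c\,\Gamma(2\nu)\,h_i^{-2i\operatorname{Im}\nu}.$$

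At $a=b=0$,

$$\mathcal F_{6,\rm conn}=\frac{G_2(0)\,\operatorname{Re}(N_\nu w_1w_2)}{2\operatorname{Re}(cw_1)\operatorname{Re}(cw_2)}+o(1). \tag{3.3}$$

This is bounded but has no limit.

### 3.3 Anisotropic signals

Consider a spherical Schwarzschild–AdS$_{d+1}$ black hole with $d\ge3$, and an s-wave probe ($j=0$) with $m^2\ge0$. Give the signals a dipole deformation,

$$h_i(x)=\alpha\,(1+\varepsilon\,n_i\cdot x),$$

with unit vectors $n_i$. For small $\varepsilon$ these shocks have positive energy density. For all but countably many $\varepsilon\in(0,1)$, and any fixed $a,b$,

$$\boxed{\;\limsup_{\alpha\to\infty}\frac{\log\max_{n_1,n_2}|G_6|}{\log\alpha}=-2\gamma_0,\qquad \limsup_{\alpha\to\infty}\frac{\log|G_4^{(1)}G_4^{(2)}|}{\log\alpha}\le-4\gamma_0\;} \tag{3.4}$$

This statement does not assume simple zeros. At $a=b=0$ it implies that $\mathcal F_{6,\rm conn}$ is unbounded, so $\mathcal F_6\approx\mathcal F_4\mathcal F_4$ fails by a power of $\alpha$.

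The mechanism is visible in (3.1). One shock scatters the probe into a long-lived mode of high angular momentum, and the other scatters it back. An s-wave four-point function has no such channel.

## 4 Eikonal calculations

### 4.1 Propagation through the two shocks

In the right exterior let $U=-e^{-t-z}$ and $V=e^{t-z}$. The right signal travels along $V=0$, where the probe obeys [6, 7]

$$\phi(U,0^+,x)=\phi(U-h_2(x),0^-,x). \tag{4.1}$$

The left side is the mirror image under $U\leftrightarrow V$.

Stability excludes bound states, so the field at the right boundary is fixed by its data on $V=0^+$, $U<0$. By (4.1), these are the data on $V=0^-$, $U<-h_2(x)$. Since $h_2>0$, this surface precedes the collision at $U=V=0$. There the geometry is unperturbed and the probe is in the Hartle–Hawking state. The same holds on the left. It remains to express each perturbed probe through unperturbed modes.

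The Wronskian of $\psi_k(s)$ and $\psi_k(-s)$ is $-2s$, so

$$2s\,u_k=J_k(-s)\,\psi_k(s)-J_k(s)\,\psi_k(-s). \tag{4.2}$$

Near the horizon this gives

$$e^{-st}u_k\simeq\tfrac12\Gamma(s)D_k(-s)\,V^{-s}+\tfrac12\Gamma(-s)D_k(s)\,(-U)^s .$$

Take $\operatorname{Re}s$ slightly negative, so that the first term vanishes at $V=0$. The solution with boundary value $e^{-st}Y_k$ then has past horizon data

$$\tfrac12\Gamma(-s)D_k(s)(-U)^s\,Y_k=D_k(s)\int_0^\infty\frac{dy}y\,y^{-s}\;\tfrac12e^{yU}Y_k . \tag{4.3}$$

Conversely, $e^{yU}=\int\frac{ds}{2\pi i}\Gamma(-s)y^s(-U)^s$ on the same contour. The horizon data $\frac12e^{yU}Y_k$ therefore produce the boundary value $\Phi_k(ye^{-t})Y_k$.

The shock (4.1) multiplies $e^{yU}$ by $e^{-yh(x)}$. Insert this factor in (4.3), expand $e^{-yh}Y_k$ in harmonics and keep the $Y_j$ component. The resulting boundary value is $D_k(s)M_k(s;t|h)$, which is regular at $\operatorname{Re}s=0$.

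Write the unperturbed operators as $\mathcal O_k(t)=\int\frac{ds}{2\pi i}e^{-st}\mathcal O_k(s)$. On either boundary we have found

$$\mathcal O_j(t)\big|_h=\sum_k\int\frac{ds}{2\pi i}\,M_k(s;t|h)\,D_k(s)\,\mathcal O_k(s). \tag{4.4}$$

We also need the unperturbed correlator. For $s=i\omega$, (4.2) shows that $u_k$ oscillates at large $z$ with amplitude $|J_k/\omega|$. These functions are therefore complete with measure $\frac2\pi\omega^2|J_k|^{-2}d\omega$ on $\omega>0$. Canonical quantization and the two-sided thermal factor $1/(2\sinh\pi\omega)$ give the frequency space correlator

$$\frac{\omega}{|J_k|^2\sinh\pi\omega}=\frac1{\pi|D_k|^2}.$$

Absorbing $\pi$ into the normalization of $\mathcal O$,

$$\langle\mathcal O_k^L(i\omega)\mathcal O_{k'}^R(i\omega')\rangle=2\pi\delta(\omega-\omega')\,\delta_{kk'}\,\tilde G_2(i\omega,k),\qquad\tilde G_2(s,k)=\frac1{D_k(s)D_k(-s)} . \tag{4.5}$$

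Contracting two copies of (4.4) with (4.5) gives (2.6).

Contracting one copy with an unperturbed operator gives $\tilde G_4^{(i)}=\mathbb E\,M_k/D_k(-s)$. The two averages are independent, so (3.1) follows. In the time domain,

$$G_4^{(1)}(a,b)=\mathbb E\int_0^\infty\frac{dy}y\,\Phi_j(ye^{-a})\,\Phi_j(ye^{b})\,[e^{-yh_1}]_j . \tag{4.6}$$

For constant $h_1$ this is the Fourier transform of the single-shock correlator of [9].

To see that (2.6) converges, let $F_1=\Phi_j(ye^{-a})e^{-yh_1}Y_j$ and $F_2=\Phi_j(ye^{-b})e^{-yh_2}Y_j$. The $M_k$ are the Mellin and harmonic components of these functions. Since $|\mathcal R_k|=1$ on the imaginary axis, the Plancherel theorem and the Cauchy–Schwarz inequality give absolute convergence. For fixed profiles,

$$|G_6|\le\|F_1\|\,\|F_2\|\le G_2(0),\qquad\|F\|^2=\int_0^\infty\frac{dy}y\int_\Sigma|F|^2 . \tag{4.7}$$

The first inequality holds for the same bilinear expression with arbitrary $F_1,F_2$.

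### 4.2 Late times and weak collisions

By (A.3), the contour in (2.4) can be moved to $\operatorname{Re}s=\gamma$. This gives

$$\Phi_j(y)=\sum_{\operatorname{Re}\nu_n<\gamma}c_n\,y^{\nu_n}+O(|y|^\gamma), \tag{4.8}$$

uniformly in the whole sector $|\arg y|\le\pi/4$. A multiple zero contributes $y^{\nu_n}$ times a polynomial in $\log y$.

Insert (4.8) into $F_1$. The remainder has norm $O(e^{-\gamma a}(\min h_1)^{-\gamma})$, and the sum has norm $O(e^{-\gamma_ja})$. The same holds for $F_2$. The Mellin transform of $y^\nu e^{-yh}$ is $\Gamma(\nu-s)h^{s-\nu}$. With (4.7), this proves (2.7) and (2.8).

By (4.5), the coefficient of $e^{-\nu_nt}$ in $G_2$ is $g_{\nu_n}=c_n/D_j(-\nu_n)$. Dividing $c_n^2A_{nn}$ by it gives (2.9).

To expand at small $\xi$ we must control the sum over $k$ away from the imaginary axis. For bounded $\operatorname{Re}\sigma$ and every $N$, integration by parts on $\Sigma$ gives

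$$|[\eta^\sigma]_k|\le C_N(1+|\sigma|)^{2N}(1+\lambda_k)^{-N}.$$

Combine this with the uniform bound (A.4) and Weyl's law. It follows that $B(s)$ is analytic for $\operatorname{Re}s>0$, continuous up to the axis, and polynomially bounded in vertical strips.

We may therefore move the contour in (2.9) to $\operatorname{Re}s=\operatorname{Re}\nu+2-\epsilon$, with $0<\epsilon<1$, where the integral is $O(\xi^{2-\epsilon})$. Two poles are crossed, and each contributes minus its residue.

- At $s=\nu$ we have $[\eta^0]_k=\delta_{jk}$, so the terms of $B$ with $k\neq j$ vanish to second order. Thus $B(\nu)=0$ and $B'(\nu)=\mathcal R_j'(\nu)=-1/N_\nu$. This pole contributes $1$.
- At $s=\nu+1+e$ we have $\Gamma(-1-e)^2=e^{-2}+2(\gamma_{\rm E}-1)e^{-1}+O(1)$ for small $e$. This pole contributes the term of order $\xi$ in (2.10).

### 4.3 Strong collisions

Insert (4.8) into (2.5), and rotate the ray of integration to $\arg y=-\frac\pi4\operatorname{sgn}\operatorname{Im}s$. For $\operatorname{Re}s$ in a bounded subset of $(-\infty,0]$,

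$$M_k(s;t|h)=\sum_{\operatorname{Re}\nu_n<\gamma}c_ne^{-\nu_nt}\,\Gamma(\nu_n-s)\,[h^{s-\nu_n}]_k+O\Big(e^{-\gamma t}(\min h)^{\operatorname{Re}s-\gamma}e^{-\pi|\operatorname{Im}s|/4}\Big). \tag{4.9}$$

Now take the $k$-th term of (2.6) and move its contour just to the left of $\operatorname{Re}s=-\gamma_k$. The poles crossed are at $s=-\nu_l'$, where $\nu_l'$ are the slowest modes of harmonic $k$. The residue of $\mathcal R_k$ there is $N_{\nu_l'}=-D_k(-\nu_l')/D_k'(\nu_l')$, which is nonzero by stability. For some $\delta>0$,

$$G_6^{(k)}=\sum_lN_{\nu_l'}\,M_k(-\nu_l';a|h_1)\,M_k(-\nu_l';b|h_2)+O\big((\alpha_1\alpha_2)^{-\gamma_j-\gamma_k-\delta}\big). \tag{4.10}$$

Similarly, (4.6) and (4.8) give a sum over the slowest modes of harmonic $j$,

$$G_4^{(1)}=\sum_lc_l\,e^{\nu_lb}\,M_j(-\nu_l;a|h_1)+O(\alpha_1^{-2\gamma_j-\delta}). \tag{4.11}$$

**Uniform shells.** Only $k=j$ contributes. With one slowest mode, the factors $M_j$ cancel between (4.10) and (4.11). Since $N_\nu/c^2=1/g_\nu$, we obtain (3.2).

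With a complex pair, (4.9) gives $M_j(-\nu;0|h_i)=h_i^{-2\gamma_j}(w_i+o(1))$. The denominators in (3.3) are bounded below, because

$$\operatorname{Re}(cw_i)\ge|c|^2\big(\Gamma(2\gamma_j)-|\Gamma(2\nu)|\big)>0 .$$

This proves (3.3).

As the $h_i$ grow, $w_1$ and $w_2$ run independently around a circle, which spans $\mathbb C$ over the reals. The numerator of (3.3) is a real bilinear form of rank two, and the denominator has rank one. Their ratio is therefore periodic and not constant, so it has no limit.

**Anisotropic signals: upper bounds.** For each $\gamma<\gamma_0$, (4.8) gives $|\Phi_0(y)|\le Cy^\gamma$. Equations (4.6) and (4.7) then bound each of $G_4^{(1)}$, $G_4^{(2)}$ and $G_6$ by $C\alpha^{-2\gamma}$, uniformly in the $n_i$. This proves both upper bounds in (3.4).

**Anisotropic signals: lower bound.** Let $P_\ell$ be the zonal harmonic of degree $\ell$ with $P_\ell(1)=1$, and write $\langle F\rangle_\ell=\int_\Sigma F(n\cdot x)P_\ell(n\cdot x)$. Define the partial wave

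$$G_6^{(\ell)}=\int dn_2\,P_\ell(n_1\cdot n_2)\,G_6 .$$

Since $|P_\ell|\le1$, we have $|G_6^{(\ell)}|\le\max|G_6|$. By the addition theorem, $G_6^{(\ell)}$ is a single term of (2.6), with $[\,\cdot\,]_k$ replaced by $\langle\,\cdot\,\rangle_\ell$. Equations (4.9) and (4.10) give

$$G_6^{(\ell)}=\sum_{m,n,l}N_{\nu_l'}\,K_{ml}(a)\,K_{nl}(b)\;\alpha^{-\nu_m-\nu_n-2\nu_l'}+O(\alpha^{-2\gamma_0-2\gamma_\ell-\delta}), \tag{4.12}$$

$$K_{ml}(t)=c_me^{-\nu_mt}\,\Gamma(\nu_m+\nu_l')\,\big\langle(1+\varepsilon\,n\cdot x)^{-\nu_m-\nu_l'}\big\rangle_\ell .$$

Here $\nu_m,\nu_n$ run over the slowest s-wave modes and $\nu_l'$ over the slowest modes of angular momentum $\ell$. Both sets are finite by (A.3).

Consider the term in which all three modes have the largest imaginary part. No other term has the same exponent. Its coefficient can vanish only through the angular factor

$$\big\langle(1+\varepsilon\,n\cdot x)^\sigma\big\rangle_\ell=\binom\sigma\ell\big\langle(n\cdot x)^\ell\big\rangle_\ell\;\varepsilon^\ell+O(\varepsilon^{\ell+1}).$$

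Since $\operatorname{Re}\sigma<0$, this is a nonzero analytic function on $|\varepsilon|<1$. After removing countably many values of $\varepsilon$, the coefficient is nonzero for every $\ell$.

The sum in (4.12) is then $\alpha^{-2\gamma_0-2\gamma_\ell}$ times a nonzero trigonometric sum in $\log\alpha$, and such a sum does not tend to zero.

If some zeros are multiple, the coefficients become polynomials in $\log\alpha$. The top coefficient of the distinguished term is a nonzero multiple of the same gamma functions and angular factors, so the total is still nonzero. We then apply the argument to the highest power of $\log\alpha$ present.

In either case, the first limit in (3.4) is at least $-2\gamma_0-2\gamma_\ell$ for every $\ell$.

Finally we use a theorem of Gannot [16]. For a scalar with $\mu>0$ and normalizable boundary conditions on Schwarzschild–AdS$_{d+1}$, $d\ge3$, every sufficiently large $\ell$ has a quasinormal frequency within $e^{-\ell/C}$ of the real axis. Hence $\gamma_\ell\to0$, which completes the proof of (3.4).

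## 5 Conclusion

We have computed the eikonal six-point function of an interior collision for static black holes in any dimension and for arbitrary signal profiles. It is the composition of two four-point functions and depends only on exterior data. The simple form found in [1] reflects three special properties of AdS$_2$: the quasinormal modes have unit spacing, the slowest one does not oscillate, and there are no other harmonics to scatter into.

Several questions remain open.

- The high angular momentum channels behind (3.4) have small coefficients, and we took $G_N\to0$ first. Up to what $\ell$ do they matter at finite $G_N$?
- The law (3.1) uses elastic propagation of the probe. With stringy corrections, does it survive as a sum over all single-trace operators?
- Can a circuit model with slowly relaxing degrees of freedom reproduce (3.4)?
- We have not treated the traversable wormhole protocol of [1]. It involves negative shifts, for which the causality argument of section 4.1 does not apply.

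## Appendix A: Estimates for the radial equation

**Analyticity.** Near the horizon, $r$ is analytic in $q=e^{-2z}$. For $z\ge z_0$ we can therefore write $V_k=\sum_{n\ge1}v_nq^n$, with $\sum|v_n|q^n\le C(1+\lambda_k)q$. The ingoing solution is $\psi_k=e^{sz}\sum_nb_nq^n$, where $b_0=1$ and

$$4n(n-s)\,b_n=\sum_{p=1}^nv_p\,b_{n-p}. \tag{A.1}$$

Let $\delta$ be the distance from $s$ to the positive integers. By induction, $|b_n|$ is at most the $n$-th Taylor coefficient of $\exp\big(\frac1{4\delta}\sum_p|v_p|q^p/p\big)$. Hence

$$|e^{-sz}\psi_k-1|+|\partial_z(e^{-sz}\psi_k)|\le C\kappa\,e^{C\kappa},\qquad\kappa=\frac{(1+\lambda_k)e^{-2z}}\delta . \tag{A.2}$$

The $b_n$ have at most simple poles, located at positive integers. Dividing by $\Gamma(1-s)$ removes them, so $D_k$ is entire. It is also real for real $s$, which gives $|\mathcal R_k(i\omega)|=1$.

**Stability.** For imaginary $s\ne0$, a zero of $J_k(s)$ would also be a zero of $J_k(-s)$. Then (4.2) would give $u_k=0$, which is impossible.

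A zero with $\operatorname{Re}s<0$ is a bound state of $H_k$, and a zero at $s=0$ is a regular normalizable static solution. For $m^2\ge0$, both are excluded by positivity of

$$\int dr\,r^{d-1}\big(f|\phi'|^2+(m^2+\lambda_k/r^2)|\phi|^2\big).$$

**Large frequency.** Fix $k$, set $s=i\omega$, and let $\operatorname{Re}\omega\to+\infty$ with $\operatorname{Im}\omega$ bounded. On $(0,z_0]$ the potential is a bounded perturbation of the Bessel potential. The standard estimate for such operators [17] is

$$u_k(z_0)=C_\mu\,\omega^{-\mu-\frac12}\Big[\cos\big(\omega z_0-\tfrac{\pi\mu}2-\tfrac\pi4\big)+o(1)\Big],\qquad C_\mu>0,$$

together with the differentiated estimate for $\partial_zu_k$.

In (A.2) we now have $\kappa\to0$. The Wronskian at $z_0$ therefore gives $|J_k|\simeq C_\mu|\omega|^{1/2-\mu}$. By Stirling's formula and complex conjugation,

$$|D_k(s)|^{-1}\asymp|\operatorname{Im}s|^{\,\mu-\operatorname{Re}s}\,e^{-\pi|\operatorname{Im}s|/2} \tag{A.3}$$

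as $|\operatorname{Im}s|\to\infty$ in any vertical strip. In particular, each strip contains finitely many zeros.

**A bound uniform in $k$.** For non-integer $\gamma>0$ we claim that

$$|\mathcal R_k(s)|\le C\,(1+\lambda_k)^\gamma\,(1+|s|)^{2\gamma+3},\qquad0\le\operatorname{Re}s\le\gamma, \tag{A.4}$$

with $C$ independent of $k$.

First let $\operatorname{Re}s=\gamma$. The diagonal of the kernel of $(H_k+s^2)^{-1}$ is $\mathcal G_k(s,z)=u_k\psi_k(-s)/J_k(-s)$. Equation (4.2) becomes

$$\frac{J_k(s)}{J_k(-s)}=\frac{\psi_k(s,z)}{\psi_k(-s,z)}-\frac{2s\,\mathcal G_k(s,z)}{\psi_k(-s,z)^2}. \tag{A.5}$$

Choose $e^{2z}=C_1(1+\lambda_k)$, with $C_1$ so large that (A.2) gives $|e^{\mp sz}\psi_k(\pm s,z)-1|\le\frac12$.

Stability implies $H_k\ge H_0\ge0$. For $E\ge0$ we have $|E+s^2|=|s+i\sqrt E|\,|s-i\sqrt E|\ge\gamma^2$, and so

$$\frac{E+\gamma^2}{|E+s^2|}\le2+\frac{|s|^2}{\gamma^2}.$$

The spectral theorem and monotonicity of the resolvent then give

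$$|\mathcal G_k(s,z)|\le\Big(2+\frac{|s|^2}{\gamma^2}\Big)\mathcal G_k(\gamma,z)\le\Big(2+\frac{|s|^2}{\gamma^2}\Big)\mathcal G_0(\gamma,z).$$

The last factor is bounded on $z\ge z_0$, since it tends to $1/(2\gamma)$. Thus (A.5) is at most $C(1+\lambda_k)^\gamma(1+|s|)^3$ in modulus. Multiplying by $|\Gamma(1+s)/\Gamma(1-s)|\le C(1+|s|)^{2\gamma}$ proves (A.4) on this line.

On the imaginary axis $|\mathcal R_k|=1$. For each $k$, the function $\mathcal R_k(s)/(1+s)^{2\gamma+3}$ is analytic in the strip by stability, and bounded there by (A.3). The Phragmén–Lindelöf principle extends (A.4) to the whole strip.

## Appendix B: Computations in AdS$_2$ and AdS$_3$

In both cases $f=r^2-1$ and $r=\coth z$. In AdS$_2$ the ingoing solution is

$$\psi=e^{sz}\,{}_2F_1\big(\Delta,1-\Delta;1-s;(1-e^{2z})^{-1}\big).$$

Its non-normalizable coefficient gives $D(s)\propto1/\Gamma(\Delta-s)$.

In BTZ, with $w=1-r^{-2}\simeq4e^{-2z}$, the ingoing solution is

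$$\phi=2^s\,w^{-s/2}(1-w)^{\Delta/2}\;{}_2F_1\Big(\tfrac{\Delta+ik-s}2,\tfrac{\Delta-ik-s}2;1-s;w\Big).$$

Up to a constant that cancels in $\mathcal F_6$,

$$D_k(s)=\frac{2^s}{\Gamma(\frac{\Delta+ik-s}2)\,\Gamma(\frac{\Delta-ik-s}2)},\qquad\Phi_k(y)=4\Big(\frac y2\Big)^\Delta K_{ik}(y).$$

For $k=0$ and $t\ge0$ we have $K_0(ye^{-t})=t+O(1+|\log y|)$, uniformly in $y$. The argument of section 4.2 gives

$$G_6=4^{2-\Delta}e^{-\Delta(a+b)}\big[ab\,I+O(a+b)\big],\qquad G_2(t)=4\,\Gamma(\Delta)^2e^{-\Delta t}\,[t+O(1)],$$

where $I=\int\frac{ds}{2\pi i}\xi^{s-\Delta}\Gamma(\Delta-s)^2\mathcal R_0(s)$.

Put $A=\Delta+\frac12$ and $s=\Delta+1+2v$. The duplication formula, followed by Mellin convolution, gives

$$I=\frac{4^\Delta\xi}{2\pi}\int\frac{dv}{2\pi i}\,\xi^{2v}\,\Gamma(-v)^2\Gamma(A+v)^2=\frac{4^\Delta\xi}{2\pi}\,\Gamma(A)^2\int_0^\infty\frac{du}u\Big[(1+u)\Big(1+\frac{\xi^2}u\Big)\Big]^{-A}.$$

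The last integral is $\frac{\Gamma(A)^2}{\Gamma(2A)}\,{}_2F_1(A,A;2A;1-\xi^2)$, which proves (2.13). At large $\Delta$ it is dominated by $u=\xi$, where the bracket equals $(1+\xi)^2$. This reproduces the geodesic exponent.
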